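\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CW}{\mathcal W}
\newcommand{\CF}{\mathcal F}
\newcommand{\CE}{\mathcal E}
\newcommand{\CB}{\mathcal B}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RU}{\mathrm U}
\newcommand{\bm}{\mathbf m}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Linear independence of local gamma factors for unitary groups}
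\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the quasi-split unitary group in $N$ variables attached to any quadratic extension $E/F$ of $p$-adic fields. The local converse theorem says that different generic representations of $G$ have different twisted gamma factors. We show that these factors are linearly independent, as functions of a generic representation of $\GL_k(E)$, if and only if $k\ge\lceil N/2\rceil$. When the central character is fixed, the threshold is $\lfloor N/2\rfloor$. We also prove an integral form: the coefficients of the gamma factors linearly span the endomorphism ring of the Gelfand--Graev representation in each bounded depth.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a quadratic extension $E/F$ of $p$-adic fields and an integer $N\ge2$, and put $n=\lfloor N/2\rfloor$. Let $G$ be the quasi-split unitary group in $N$ variables. By a \emph{generic representation} we mean an irreducible smooth complex representation which is generic for one fixed Whittaker datum. For each $k\ge1$, a generic representation $\pi$ of $G$ defines a function
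$$\gamma_k(\pi):\ \tau\longmapsto\gamma(s,\pi\times\tau,\psi)$$
on the set of generic representations of $\GL_k(E)$.

The local converse theorem asserts that $\gamma_1(\pi),\dots,\gamma_n(\pi)$ and the central character determine $\pi$. Baruch \cite{Ba} proved it for $N=3$. Zhang \cite{Z1} proved it for $\RU(2,2)$, assuming that $E/F$ is unramified or $p$ is odd. Morimoto \cite{Mo1} treated all even $N$ by descent, and Zhang \cite{Z2,Z3} carried the method of Howe vectors over to higher rank. The theorem can also be deduced by base change from Jacquet's conjecture for $\GL_N$, proved in \cite{Ch,JL}; see \cite{Ma}. For split classical groups, the central character hypothesis and the sharpness of the bound are studied in \cite{AS}.

These results exclude relations of the form $\gamma_k(\pi)-\gamma_k(\pi')=0$. We exclude all linear relations, and we find the exact rank at which this becomes possible.

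\begin{thmA}[Theorems \ref{indep} and \ref{sharp}]
Let $k\ge1$.
\begin{enumerate}
\item The functions $\gamma_k(\pi)$, for $\pi$ running over all generic representations of $G$, are linearly independent over $\BC$ if and only if $k\ge\lceil N/2\rceil$.
\item They are linearly independent within each central character if and only if $k\ge\lfloor N/2\rfloor$.
\end{enumerate}
\end{thmA}

For $\RU(2,2)$, part (1) reads as follows. If $\pi_1,\dots,\pi_l$ are distinct generic representations and $\sum_ic_i\gamma(s,\pi_i\times\tau,\psi)=0$ for all generic $\tau$ of $\GL_2(E)$, then every $c_i$ is zero. Nothing is assumed about $E/F$ or the central characters. The main theorem of \cite{Z1} is contained in the case $l=2$, $c_1=-c_2$.

\medskip\noindent\textbf{Remark.} Unlike the converse theorem, Theorem A is not inherited from $\GL_N(E)$. For that group the functions $\gamma_k$ are linearly dependent for every $k<N$; see \S\ref{GLN}.
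\medskip

Girsch and Kurinczuk \cite{GK} have defined gamma factors for families of representations. Their universal factor has coefficients in endomorphism rings of Gelfand--Graev representations, taken over a cyclotomic ring $R$ in which only $p$ is inverted. In that setting Theorem A has a stronger dual form.

\begin{thmB}[Theorem \ref{span}]
Let $\CE$ be the endomorphism ring of the part of depth at most $r$ of the Gelfand--Graev representation of $G$ over $R$. The coefficients of the universal gamma factors for $G\times\GL_{\lceil N/2\rceil}(E)$ span $\CE$ as an $R$-module.
\end{thmB}

This gives linear independence in every characteristic $\ell\ne p$, with twists taken in families. For $\GL_N$, converse and descent theorems in families are due to Moss, Helm--Moss and Liu--Moss \cite{Moss,HM,LM}. Those theorems concern the ring generated by the coefficients, whereas Theorem B concerns their linear span.

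Our argument follows the plan of Baruch and Zhang. One climbs through the Bruhat cells using Howe vectors, and each rank of twist disposes of one group of cells. The treatment of the cells is modelled on the partial Bessel functions of Cogdell--Shahidi--Tsai \cite{CST}, as used in \cite{Z2,Z3}. The detection of central characters by highly ramified twists comes from \cite{JNS}. We run the induction for a single function with values in an arbitrary module, not attached to any irreducible representation. It can then be applied to a linear combination of Whittaker functions, or to a universal Whittaker function taken modulo a submodule. We use compactness in place of exact level computations, so wild ramification causes no difficulty.

In \S1 we collect the facts about gamma factors that we quote. Howe vectors are studied in \S2, and their zeta integrals in \S3. The two directions of Theorem A are proved in \S4 and \S5. Theorem B is proved in \S6, which is the only place where a proof uses \cite{GK}. Some remarks are gathered in \S7.

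\section*{Notations}

We write $x\mapsto\bar x$ for the conjugation of $E$, $\CO$ for its ring of integers, $|\cdot|$ for its normalized absolute value, and $E^1$ for the elements of norm one. Let $\varpi$ be a uniformizer of $F$ and $q$ the order of the residue field of $F$.

\subsection*{Groups}
Let $J_r$ be the $r\times r$ antidiagonal matrix of ones. Then $G=\{g\in\GL_N(E):{}^t\bar gSg=S\}$, where
$$S=\begin{pmatrix}&J_n\\-J_n&\end{pmatrix}\ (N=2n),\qquad S=\begin{pmatrix}&&J_n\\&-2&\\J_n&&\end{pmatrix}\ (N=2n+1).$$
Let $B=TU$ and $\bar B$ be the upper and lower triangular Borel subgroups, and $Z\cong E^1$ the center. For $a\in\GL_r(E)$, $r\le n$, put $a^*=J_r{}^t\bar a^{-1}J_r$ and $\bm(a)=\diag(a,I_{N-2r},a^*)$. Let $P\supset B$ be the parabolic subgroup with Levi factor $\bm(\GL_n(E))Z$. Roots are reduced relative roots. The Weyl group is the group of signed permutations of $n$ letters.

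For $0\le k\le n$, let $G_k\cong\RU(k,k)$ be the subgroup acting on the first $k$ and last $k$ coordinates, and $G'_k$ the unitary group of the remaining coordinates. The Siegel parabolic subgroup of $G_k$ is $P_k=P\cap G_k=M_kN_k$, with $M_k=\bm(\GL_k(E))$. Let $\bar N_k$ be opposite to $N_k$, and let $N^{(k)}$ be the upper unitriangular subgroup of $\GL_k(E)$. Put
$$w_k=\begin{pmatrix}&&I_k\\&I_{N-2k}&\\(-1)^{N+1}I_k&&\end{pmatrix},\qquad Y=Y_k=\left\{\bm\begin{pmatrix}I_k&\\x&I_{n-k}\end{pmatrix}\right\}.$$
In particular $w_0=1$.

\subsection*{Characters and coefficients}
Let $\psi$ be a nontrivial character of $F$, put $\psi_E=\psi\circ\mathrm{tr}_{E/F}$, and define
\begin{equation}\label{psiU}
\psi_U(u)=\psi_E\bigl(u_{12}+\dots+u_{n-1,n}+\tfrac12(-1)^{N+1}u_{n,n+1}\bigr).
\end{equation}
Every nondegenerate character of $U$ is $T$-conjugate to one of this form with $\psi_E$ trivial on $\frac12\CO$. We fix such a character, and view it also as a character of $N^{(k)}$ through $\bm$. We fix a character $\mu$ of $E^\times$ extending the quadratic character of $E/F$; it has finite order.

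Let $R\subset\BC$ be generated by $1/p$, the $p$-power roots of unity, the eighth roots of unity and the values of $\mu$. It is a Dedekind domain containing $\sqrt p$. For each $p$-power root of unity $\zeta\ne1$, the element $1-\zeta$ is a unit of $R$. Haar measures give compact open pro-$p$ subgroups a volume in $p^{\BZ}$. Hence compactly supported locally constant functions with values in an $R$-module can be integrated.

For an $R$-module $A$, let $\CW(A)$ be the space of functions $W:G\to A$ which are right invariant under an open subgroup and satisfy $W(ug)=\psi_U(u)W(g)$ for $u\in U$.

\section{Local gamma factors for $G\times\GL_k(E)$}

\subsection{Multiplicativity and stability}
We use the Langlands--Shahidi factors \cite{Sh}. A generic $\pi$, with central character $\omega_\pi$, has a standard base change $\Pi$ to $\GL_N(E)$. Base change is compatible with parabolic induction, and
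$$\omega_\Pi(x)=\omega_\pi(x/\bar x),\qquad\gamma(s,\pi\times\tau,\psi)=\gamma(s,\Pi\times\tau,\psi_E);$$
see \cite{KK,CPSS,Mok,CW}. Here and below we omit the $Nk$-th power of the Langlands constant of $E/F$, which is a fourth root of unity. The factor is multiplicative in $\tau$. Since $\omega_\Pi$ is trivial on $F^\times$, changing $\psi$ multiplies it by a quantity independent of $\pi$, and we drop $\psi$ from the notation. We put $\gamma_0(\pi)=1$.

Let $\chi$ be a character of $E^\times$ of large conductor $a$. Choose $c_\chi$ with $\chi(1+x)=\psi_E(c_\chi x)$ whenever $x$ has valuation at least $a/2$. By \cite[Lemme 4.16]{De} (see also \cite{JS}),
\begin{equation}\label{stab}
\gamma(s,\pi\times\chi)=\omega_\pi(\bar c_\chi/c_\chi)\,\gamma(s,\chi,\psi_E)^N.
\end{equation}
How large $a$ must be depends only on the restriction to inertia of the parameter of $\Pi$. It is therefore uniform over finitely many Bernstein components of $G$.

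By Hilbert's Theorem 90, each $z\in E^1$ equals $\bar c/c$ with $|c|$ as large as we like. So each $z$ equals $\bar c_\chi/c_\chi$ for some arbitrarily ramified $\chi$, which we may take of $p$-power order.

\subsection{The zeta integrals}
Let $1\le k\le n$. If $N$ is even, $G_k$ has a Weil representation $\omega$ on the Schwartz space of $E^k$, with
\begin{equation}\label{weil}
\omega(\bm(a))\Phi(\xi)=\mu(\det a)|\det a|^{1/2}\Phi(\xi a),\qquad
\omega\begin{pmatrix}I_k&b\\&I_k\end{pmatrix}\Phi(\xi)=\psi(\xi bJ_k{}^t\bar\xi)\Phi(\xi).
\end{equation}
The operator $\omega(w_k)$ is a Fourier transform, up to an eighth root of unity. These operators preserve $R$-valued functions. For $g\in G$ put $\varepsilon(g)=(g_{n1},\dots,g_{nk})$. For $W\in\CW(A)$ and an $R$-valued $\Phi$, define
$$\CF_W(h)=\int_YW(yh)\,(\omega(h)\Phi)(\varepsilon(y))\,dy,\qquad h\in G_k.$$
If $N$ is odd, the factor involving $\Phi$ is to be read as $1$, here and below. The integrand has compact support by Lemma \ref{gauge}. A change of variables shows that $\CF_W$ is left invariant under $N_k$ and transforms by $\psi_U$ under $\bm(N^{(k)})$.

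Let $\tau$ be a generic representation of $\GL_k(E)$ with $\psi_U^{-1}$-Whittaker functional $\lambda$. Put $I(s,\tau)=\Ind_{P_k}^{G_k}(\tau|\det|^{s-1/2})$, with normalized induction. For a section $f$ of $I(s,\tau)$, set
$$\Psi(W,f)=\int_{(U\cap G_k)\backslash G_k}\CF_W(h)\lambda(f(h))\,dh.$$
We equip $\tau^*:a\mapsto\tau(a^*)$ with the Whittaker functional $\lambda\circ\tau(d_k)$, where $d_k=\diag(-1,1,\dots,(-1)^k)$. The operator $M:I(s,\tau)\to I(1-s,\tau^*)$ is the continuation of $Mf(h)=\int_{N_k}f(w_k^{-1}uh)\,du$.

\begin{prop}[{\cite{BAS}; \cite[Corollary 1.1]{Mo2} for even $N$; \cite[Theorem 1.2]{CW} for odd $N$}]\label{FE}
Let $W$ lie in the Whittaker model of a generic $\pi$. Then $\Psi(W,f)$ converges absolutely for $\mathrm{Re}(s)\gg0$, and $\Psi(W,Mf)$ for $\mathrm{Re}(s)\ll0$. Both are rational in $q^{-s}$, and
$$\Psi(W,Mf)=\omega_\pi(-1)^k\,c(s,\tau)\,\gamma(s,\pi\times\tau')\,\Psi(W,f).$$
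Here $\tau'=\tau$ for odd $N$, and $\tau'=\tau\otimes\mu^{\pm1}$ with a fixed sign for even $N$. The factor $c(s,\tau)$ does not depend on $\pi$. It is the inverse of Shahidi's local coefficient for $I(s,\tau)$, multiplied by a monomial $u\,\omega_\tau(x)q^{js}$ with fixed $u\in R^\times$, $x\in E^\times$ and $j\in\BZ$.
\end{prop}

The sign and the monomial depend on conventions, and their values will not matter.

\section{Howe vectors}

\subsection{Definition}
For $m\ge1$ let
$$H_m=\{g\in G:\ g_{ij}-\delta_{ij}\in\varpi^{m(1+2i-2j)}\CO\text{ for all }i,j\}.$$
This is the intersection of $G$ with a diagonal conjugate of a principal congruence subgroup of $\GL_N(E)$. Put $U_m=U\cap H_m$ and $\bar B_m=\bar B\cap H_m$. Triangular factorization in $\GL_N(E)$ is unique and is respected by the involution defining $G$, so $H_m=U_m\bar B_m$. The groups $U_m$ increase to $U$, and the groups $\bar B_m$ shrink to $1$. The superdiagonal entries are additive modulo $\CO$ on $H_m$. Hence formula \eqref{psiU} defines a character $\psi_m$ of $H_m$, which is trivial on $\bar B_m$.

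For $W\in\CW(A)$ put
$$W_m(g)=\mathrm{vol}(U_m)^{-1}\int_{U_m}\psi_U(u)^{-1}W(gu)\,du.$$
Then $W_m=W$ on $Z$, and $(W_m)_{m'}=W_{m'}$ for $m'\ge m$. We always take $m$ so large that $\bar B_m$ fixes $W$. Then $W_m$ is also the average over $H_m$ against $\psi_m^{-1}$, and so
\begin{equation}\label{equiv}
W_m(ugh)=\psi_U(u)\psi_m(h)W_m(g),\qquad u\in U,\ h\in H_m.
\end{equation}
We say that $W$ \emph{vanishes eventually} on a subset of $G$ if $W_m$ is zero on the whole subset for all large $m$. For a subset stable under right multiplication by $U$, it is enough to check one $m$.

\begin{lem}\label{compact}
Let $Q$ be $B$ or $P$, and let $w$ represent a Weyl group element. Suppose that $W$ vanishes eventually on $D=\overline{QwU}\smallsetminus QwU$. Then $\supp W_m\cap QwU\subset QwU_m$ for all large $m$.
\end{lem}
\begin{proof}
Choose $m_1$ with $W_{m_1}|_D=0$, and an open subgroup $K$ fixing $W_{m_1}$. Then $W_{m_1}$ vanishes on the open set $DK$. The set $Q\backslash(\overline{QwU}\smallsetminus DK)$ is compact and lies in the orbit $Q\backslash QwU$. That orbit is the increasing union of the open subsets $Q\backslash QwU_m$. Thus $\supp W_{m_1}\cap QwU\subset QwU_m$ for large $m$, and averaging over $U_m$ preserves this inclusion.
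\end{proof}

\subsection{Vanishing on Bruhat cells}
Let $C_k$ be the set of $g\in G$ whose lower left $n\times n$ block has rank at most $k$. It is closed and stable under $P$ on both sides, and
$$\emptyset=C_{-1}\subset C_0=P\subset\dots\subset C_n=G.$$
For a Weyl group element, this rank is the number of sign changes. The subset $Pw_kU$ of $C_k$ is cut out by the condition that the first $k$ columns of the block are independent. Therefore $D_k=C_k\smallsetminus Pw_kU$ is closed.

\begin{prop}\label{cells}
Let $0\le k\le n$, and suppose that $W\in\CW(A)$ vanishes eventually on $C_{k-1}$.
\begin{enumerate}
\item $W$ vanishes eventually on $D_k$.
\item If $W$ vanishes eventually on $ZM_kw_k$, then it does so on $C_k$.
\end{enumerate}
\end{prop}
\begin{proof}
We treat the cells $BwB$ of $D_k$, respectively $C_k$, by induction on the length of $w$. We may assume that $w$ has exactly $k$ sign changes, and that $W$ vanishes eventually on the boundary of $BwB$. By Lemma \ref{compact} and \eqref{equiv}, it suffices to prove that $W$ vanishes eventually on $Tw$.

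Suppose first that $w\alpha$ is positive and not simple for some simple root $\alpha$. For large $m$ there is $u\in U_m$ in the root group of $\alpha$ with $\psi_U(u)\ne1$. As $\psi_U$ is trivial on the root group of $w\alpha$, we get
$$\psi_U(u)W_m(tw)=W_m(twu)=W_m(tw).$$
Hence $W_m(tw)=0$ for all $t\in T$.

Otherwise, let $I$ be the set of simple roots $\alpha$ with $w\alpha>0$, and let $w_I$ be the longest element of the corresponding subgroup. The set $wI$ consists of simple roots, so $ww_I$ makes every simple root negative. Thus $w=-w_I$. It follows that $w$ changes the signs of the first $k$ letters and fixes the other letters. So $w$ has a representative in $M_kw_k$, which we use. Such a cell does not lie in $D_k$, and (1) is proved.

For (2), fix $m$ such that $W_m$ vanishes on $ZM_kw_k$ and satisfies the conclusion of Lemma \ref{compact} for $BwU$. Let $m'\ge m$ and $t\in T$, and suppose that $W_{m'}(tw)\ne0$. For $u\in U$, the value $W_m(twu)$ is zero unless $u\in(U\cap w^{-1}Uw)U_m$, and then it is a multiple of $W_m(tw)$. Hence $W_m(tw)\ne0$.

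Write $t=t_1t_2$ with $t_1\in M_k$ and $t_2\in T'=T\cap G'_k$. Since $t_1w$ centralizes $G'_k$, equation \eqref{equiv} gives
$$\psi_U(t_2ut_2^{-1})=\psi_U(u)\qquad\text{for all }u\in U_{m'}\cap G'_k.$$
So the values at $t_2$ of the simple roots of $G'_k$ lie in a neighborhood of $1$ which shrinks to $1$ as $m'$ grows. These roots define a homomorphism from $T'$ to a product of copies of $E^\times$ and $F^\times$. It is open, because the norm map is open, and its kernel is the center $Z'$ of $G'_k$. For $m'$ large, independently of $t$, we therefore have $t_2\in z'(T'\cap H_m)$ for some $z'\in Z'$. But $Z'\subset ZM_k$, so $W_m(tw)=W_m(t_1z'w)=0$. This is a contradiction.
\end{proof}

Put $\nu=\lceil N/2\rceil$, and let $P^1=\{g\in P:g_{\nu j}=\delta_{\nu j}\text{ for }j\le\nu\}$. This is a subgroup containing $U$.

\begin{cor}\label{mirabolic}
Let $W\in\CW(A)$ be invariant under $Z_0=Z\cap H_{m_0}$. Let $\varphi\in\CW(R)$ be supported on $UH_{m_0}$, with $\varphi(uh)=\psi_U(u)\psi_{m_0}(h)$. Then $W_m=\varphi_m\cdot W(1)$ on $P^1$ for all large $m$.
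\end{cor}
\begin{proof}
Let $z\in Z$. If $zP^1$ meets $UH_{m_0}=U\bar B_{m_0}$, then it meets $\bar B_{m_0}$, and the $(\nu,\nu)$ entry shows that $z\in Z_0$. So $\varphi$ and all the $\varphi_m$ vanish on $zP^1$ for $z\notin Z_0$. In particular, the function
$$g\longmapsto W(g)-\sum_{z\in Z/Z_0}\varphi(z^{-1}g)W(z)$$
vanishes on $Z$. By Proposition \ref{cells} with $k=0$, it vanishes eventually on $P$. On $P^1$ only the term $z=1$ of the sum contributes.
\end{proof}

We also need the usual bound on the support of a Whittaker function.

\begin{lem}\label{gauge}
Let $W\in\CW(A)$ and let $\Omega\subset G$ be compact. There are a compact set $Y^0\subset Y$ and a constant $C$ with the following property. If $W(\bm(a)y\kappa)\ne0$, where $a\in\GL_k(E)$, $y\in Y$ and $\kappa\in\Omega$, then
$$y\in Y^0,\qquad a\in N^{(k)}\diag(t_1,\dots,t_k)\GL_k(\CO)\ \text{ with all }|t_i|\le C.$$
In particular $|\det a|$ and the last row of $a$ are bounded, and for fixed $|\det a|$ the element $a$ stays in a compact set modulo $N^{(k)}$.
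\end{lem}
\begin{proof}
Suppose that $W(\bm(g)\kappa)\ne0$ with $g\in N^{(n)}\diag(t_1,\dots,t_n)\GL_n(\CO)$. The right translates of $W$ by a compact set are fixed by a common open subgroup. Comparing the left and right actions of the simple root groups therefore bounds $|t_i/t_{i+1}|$ and $|t_n|$ from above. So every $|t_i|$ is bounded above.

Now take $g=\left(\begin{smallmatrix}a&\\x&I\end{smallmatrix}\right)$. The maximal minors of its last $n-k$ rows are bounded by $|t_{k+1}\cdots t_n|$, and up to sign they include the entries of $x$. This gives $Y^0$. For the assertion on $a$, apply the first paragraph with $Y^0\Omega$ in place of $\Omega$.
\end{proof}

\section{Zeta integrals of Howe vectors}

Fix $1\le k\le n$ and write $w=w_k$. If $N$ is even, $\Phi$ is the characteristic function of $\varepsilon(1)+\varpi^j\CO^k$. Note that $\varepsilon(1)=0$ for $k<n$, and $\varepsilon(1)=(0,\dots,0,1)$ for $k=n$.

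\begin{prop}\label{kernel}
Let $W$ and $\varphi$ be as in Corollary \ref{mirabolic}. Take $m$ large, and then $j$ large. Put $N^0=N_k\cap H_m$.
\begin{enumerate}
\item $\CF_{W_m}$ is right invariant under $N^0$, and $\CF_{W_m}=\CF_{\varphi_m}\cdot W(1)$ on $M_k$.
\item If $W$ vanishes eventually on $C_{k-1}$, then $\CF_{W_m}$ is supported in $P_kwN^0$.
\item If in addition $\CF_{W_m}$ vanishes on $M_kw$, then $W$ vanishes eventually on $M_kw$.
\end{enumerate}
\end{prop}
\begin{proof}
Moving $\bm(a)$ past $Y$ gives
\begin{equation}\label{move}
\CF_{W_m}(\bm(a)h)=e(a)\int_YW_m(\bm(a)yh)\,(\omega(h)\Phi)(\varepsilon(\bm(a)y))\,dy,
\end{equation}
where $e$ is an $R^\times$-valued character independent of $W$.

(1) If $N$ is odd, then $\psi_U$ is trivial on $N_k$ and $M_kY\subset P^1$. Both claims follow from \eqref{equiv} and Corollary \ref{mirabolic}.

Let $N$ be even. For large $j$, \eqref{weil} gives $\omega(u)\Phi=\psi_U(u)^{-1}\Phi$ for $u\in N^0$, and the invariance follows. If $\bm(a)y=\bm(g)$ contributes to \eqref{move} with $h=1$, then the last row of $g$ is close to $(0,\dots,0,1)$. Let $b$ be the matrix obtained from $I_n$ by replacing its last row with that of $g$. For large $j$ we have $\bm(b)\in\bar B_m$ and $\bm(gb^{-1})\in P^1$. So Corollary \ref{mirabolic} applies again.

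(2) Let $LV$ be the standard parabolic subgroup with Levi factor $L=M_kG'_k$ and unipotent radical $V$. Put $U_L=U\cap L$ and $Y'=w^{-1}Yw$. Inspection of the root groups shows that
$$V\cap w^{-1}Pw=Y',\qquad U\cap w^{-1}Pw=U_L\ltimes Y',\qquad\psi_U|_{Y'}=1.$$
Also $U_m=(U_m\cap L)(U_m\cap V)$. By Proposition \ref{cells}(1) and Lemma \ref{compact}, the support of $W_m$ in $PwU$ lies in $PwU_m$. So if $v\in V$ and $W_m$ is not identically zero on $Pwv$, then $v\in U_LY'U_m$. Projecting to $U_L$, we find
\begin{equation}\label{suppV}
v\in Y'(U_m\cap V).
\end{equation}

Suppose that $\CF_{W_m}(h)\ne0$. Since $Y\subset P$, we have $h\notin C_{k-1}$. Hence $h\in P_kwv$ with $v\in N_k$, and \eqref{suppV} gives $y'v\in U_m$ for some $y'\in Y'$. The matrices $y'-1$ and $v-1$ occupy disjoint positions of the upper right $n\times n$ block, and $y'v-1$ is their sum. Therefore $v\in H_m$.

(3) Put $\mathcal J(a)=\int_YW_m(\bm(a)yw)\,dy$. By Lemma \ref{gauge}, both $y$ and $\varepsilon(\bm(a)y)$ are bounded on the support of the integrand, uniformly in $a$. If $N$ is even and $j$ is large, then on this bounded set $\omega(w)\Phi$ is a constant unit when $k<n$, and takes unit values when $k=n$. In the latter case $Y$ is trivial. So in all cases \eqref{move} shows that $\CF_{W_m}(\bm(a)w)$ is a unit multiple of $\mathcal J(a)$. Thus $\mathcal J=0$.

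By \eqref{suppV} and Lemma \ref{gauge}, the functions $v\mapsto W_m(\bm(a)wv)$ on $V$ are supported in a compact set independent of $a$. By \eqref{suppV} and \eqref{equiv}, there is a power $c$ of $p$ such that
\begin{equation}\label{intV}
\int_VW_m(\bm(a)wv)\psi_U(v)^{-1}\,dv=c\,\mathcal J(a)=0.
\end{equation}
Let $m'\ge m$ be so large that $U_{m'}$ contains this compact set. Compute $W_{m'}(\bm(a)w)$ by averaging $W_m$ over $(U_{m'}\cap L)(U_{m'}\cap V)$. We have $wU_Lw^{-1}\subset M_k(U\cap G'_k)$, and $G'_k$ commutes with $M_k$. So the result is a linear combination of the integrals \eqref{intV} for various $a$, and it is zero.
\end{proof}

Next we choose sections, as in \cite[\S3]{Z1}. The compact group $N^0$ stabilizes a lattice $\mathcal L=\CO^k\oplus\varpi^c\CO^k$. It therefore normalizes
$$K=\{h\in G_k:(h-1)\mathcal L\subset\varpi^i\mathcal L\}=(K\cap N_k)(K\cap M_k)(K\cap\bar N_k),\qquad i\ge1.$$
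Given $v\in\tau$, take $i$ so large that $K\cap M_k$ fixes $v$, and $K$ fixes $\Phi$ and the finitely many Whittaker functions in use. Let $f_v\in I(s,\tau)$ be supported on $P_kK$, right invariant under $K$, with $f_v(1)=v$.

As $N^0$ normalizes $K$, the section $f_v$ is right invariant under $N^0$. So is $Mf_v$. Moreover
$$Mf_v(w)=\int_{\bar N_k}f_v(\bar u)\,d\bar u=\mathrm{vol}(K\cap\bar N_k)\,v.$$
Integrating over $P_k\bar N_k$ gives
\begin{equation}\label{near}
\Psi(W_m,f_v)=c_1\int_{N^{(k)}\backslash\GL_k(E)}\CF_{W_m}(\bm(a))\,\lambda(\tau(a)v)\,|\det a|^{s-\frac{k+1}2}\,da.
\end{equation}
The contribution of $P_kwN^0$ to $\Psi(W_m,Mf_v)$ is
\begin{equation}\label{far}
c_2\int_{N^{(k)}\backslash\GL_k(E)}\CF_{W_m}(\bm(a)w)\,\lambda(\tau(d_ka^*)v)\,|\det a|^{-s-\frac{k-1}2}\,da.
\end{equation}
Here $c_1$ and $c_2$ are powers of $p$ that do not depend on $W$.

\section{Twisting by representations of $\GL_k(E)$}

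Let $\pi_1,\dots,\pi_l$ be pairwise non-isomorphic generic representations of $G$, with central characters $\omega_i$, and let $b_1,\dots,b_l\in\BC$. For $k\ge0$ and $z\in Z$ consider the relation
$$\mathrm{Rel}(k,z):\qquad\sum_ib_i\,\omega_i(z)\,\gamma_k(\pi_i)=0.$$

\begin{lem}\label{descend}
If $\mathrm{Rel}(k+1,z_0)$ holds for one $z_0$, then $\mathrm{Rel}(k,z)$ holds for every $z$.
\end{lem}
\begin{proof}
Let $\tau$ be a generic representation of $\GL_k(E)$. Choose $\chi$ with $\bar c_\chi/c_\chi=z/z_0$ such that \eqref{stab} holds for every $\pi_i$. Evaluate $\mathrm{Rel}(k+1,z_0)$ at the generic constituent of the representation induced from $\tau\otimes\chi$, and cancel $\gamma(s,\chi,\psi_E)^N$.
\end{proof}

\begin{thm}\label{indep}
Suppose that $\sum_ib_i\gamma_k(\pi_i)=0$. Assume either that $k\ge\lceil N/2\rceil$, or that $k\ge n$ and all the $\omega_i$ are equal. Then every $b_i$ is zero.
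\end{thm}
\begin{proof}
By Lemma \ref{descend}, $\mathrm{Rel}(k,z)$ holds for all $k<n$ and all $z$. In addition, $\mathrm{Rel}(n,z)$ holds for all $z$ if $N$ is odd, and for $z=1$ if $N$ is even.

Choose $W^i$ in the Whittaker model of $\pi_i$ with $W^i(1)=1$, and put $W=\sum_ib_iW^i$. We show by induction on $k\le n$ that $W$ vanishes eventually on $C_k$. The relations $\mathrm{Rel}(0,z)$ say that $W$ vanishes on $Z$, so the case $k=0$ follows from Proposition \ref{cells}.

Let $k\ge1$, assume the claim for $k-1$, and let $z$ be such that $\mathrm{Rel}(k,z)$ holds. Put
$$W'(g)=W((-1)^kzg)=\sum_ib_i\,\omega_i(z)\,\omega_i(-1)^k\,W^i(g).$$
This function also vanishes eventually on $C_{k-1}$. Choose $\varphi$, $m$ and $\Phi$ so that Proposition \ref{kernel} applies to $W'$ and to every $W^i$.

Let $\tau$ be generic and $v\in\tau$. By Proposition \ref{kernel}(1) and \eqref{near}, we have $\Psi(W^i_m,f_v)=\Psi(\varphi_m,f_v)$ for each $i$. Adding the functional equations of Proposition \ref{FE} gives
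$$\Psi(W'_m,Mf_v)=c(s,\tau)\,\Psi(\varphi_m,f_v)\sum_ib_i\,\omega_i(z)\,\gamma(s,\pi_i\times\tau')=0.$$
For $\mathrm{Re}(s)\ll0$ the left side converges absolutely. By Proposition \ref{kernel}(2) it equals \eqref{far}, formed with $W'$.

As $\tau$ and $v$ vary, $a\mapsto\lambda(\tau(d_ka^*)v)$ runs through the $\psi_U^{-1}$-Whittaker functions of all generic representations of $\GL_k(E)$. We now use the completeness lemma \cite[Lemma 3.2]{JS}; see also \cite[Proposition 5.3]{Z1}. It concerns a smooth $\psi_U$-equivariant function on $\GL_k(E)$ whose support is compact modulo $N^{(k)}$ on each set $|\det a|=\text{const}$. It says that the function is zero if all such integrals vanish. The support condition holds by Lemma \ref{gauge}, so $\CF_{W'_m}=0$ on $M_kw_k$. By Proposition \ref{kernel}(3), $W'$ vanishes eventually on $M_kw_k$.

If $N=2k$, then $Z\subset M_k$, and so $W$ vanishes eventually on $ZM_kw_k$. Otherwise every $z$ is allowed. Since $W$ has only finitely many translates under the compact group $Z$, the same conclusion holds. Proposition \ref{cells}(2) completes the induction.

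As $C_n=G$, we obtain $\sum_ib_iW^i_m=0$ for large $m$. Each $W^i_m$ is a nonzero vector in the Whittaker model of $\pi_i$. The sum of these models is direct, since they are irreducible and pairwise non-isomorphic. Hence all $b_i$ vanish.
\end{proof}

\begin{cor}
If $\gamma_n(\pi)=\gamma_n(\pi')$, then $\pi\cong\pi'$.
\end{cor}
\begin{proof}
Lemma \ref{descend} gives $\omega_\pi=\omega_{\pi'}$, so Theorem \ref{indep} applies.
\end{proof}

\section{Linear relations in smaller rank}

\begin{thm}\label{sharp}
\begin{enumerate}
\item There are $2^n$ distinct generic representations of $G$, with a common central character, whose functions $\gamma_k$ are linearly dependent for every $k<n$.
\item If $N$ is odd, there are $2^{n+1}$ distinct generic representations of $G$ whose functions $\gamma_n$ are linearly dependent.
\end{enumerate}
\end{thm}
\begin{proof}
Choose characters $\eta_1,\dots,\eta_n$ of $E^\times/F^\times$ with distinct restrictions to $\CO^\times$. If $N$ is odd, choose also a character $\sigma$ of $E^1$ and put $\sigma_E(x)=\sigma(x/\bar x)$. If $N$ is even, omit all terms involving $\sigma$. For $t\in\{0,1\}^n$, let $\pi(t,\sigma)$ be the generic constituent of the principal series induced from
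$$\eta_1|\cdot|^{t_1}\otimes\dots\otimes\eta_n|\cdot|^{t_n}\otimes\sigma.$$
Different pairs $(t,\sigma)$ give different cuspidal supports. The central character does not depend on $t$. Since $\eta_i(\bar x)^{-1}=\eta_i(x)$, multiplicativity gives
$$\gamma(s,\pi(t,\sigma)\times\tau)=\gamma(s,\sigma_E\tau)\prod_{i=1}^n\gamma(s+t_i,\eta_i\tau)\gamma(s-t_i,\eta_i\tau),$$
with standard gamma factors of $\GL_k(E)$ on the right. Therefore
\begin{equation}\label{alt}
\sum_t(-1)^{t_1+\dots+t_n}\gamma(s,\pi(t,\sigma)\times\tau)=\gamma(s,\sigma_E\tau)\prod_{i=1}^n\Delta_i(\tau),
\end{equation}
where $\Delta_i(\tau)=\gamma(s,\eta_i\tau)^2-\gamma(s+1,\eta_i\tau)\gamma(s-1,\eta_i\tau)$.

If the cuspidal support of $\tau$ contains no unramified twist of $\eta_i^{-1}$, then $\gamma(s,\eta_i\tau)$ is a monomial in $q^{-s}$, and so $\Delta_i(\tau)=0$. For $k<n$ this happens for at least one $i$. This proves (1).

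Now let $N$ be odd and $k=n$. Then \eqref{alt} vanishes unless $\tau$ has cuspidal support $\{\eta_i^{-1}|\cdot|^{s_i}\}_{i\le n}$ for some $s_i\in\BC$. Choose $\sigma\ne\sigma'$ such that $\sigma_E$ and $\sigma'_E$ have the same conductor, larger than the conductor of each $\eta_i$. To do so, fix $\sigma'/\sigma\ne1$ and take $\sigma$ highly ramified.

For each $i$, the factors $\gamma(s,\sigma_E\eta_i^{-1})$ and $\gamma(s,\sigma'_E\eta_i^{-1})$ are monomials of the same degree. Hence $\gamma(s,\sigma_E\tau)=C\gamma(s,\sigma'_E\tau)$ for all $\tau$ with the above cuspidal support, where $C\ne0$ is independent of $s$ and of the $s_i$. Subtract from \eqref{alt} its analogue for $\sigma'$ multiplied by $C$. The result vanishes for every $\tau$, which proves (2).
\end{proof}

Theorems \ref{indep} and \ref{sharp} together give Theorem A.

\section{Gamma factors in families}

\subsection{The universal gamma factor}
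In this section tensor products are over $R$, and a \emph{point} of an $R$-algebra is an $R$-algebra homomorphism to $\BC$. Put $X=q^{-s}$. For a ring $A$, let $S_A$ be the set of Laurent polynomials in $X$ whose first and last coefficients are units. They are invertible in $A((X^{-1}))$, and we view $S_A^{-1}A[X^{\pm1}]$ inside that ring.

Let $\Gamma_r$ be the direct summand of depth at most $r$ of the compactly induced $R[G]$-module $\ind_U^G\psi_U$. Define $\Gamma_{k,r}\subset\ind_{N^{(k)}}^{\GL_k(E)}\psi_U^{-1}$ in the same way. These summands exhaust the induced modules as $r$ grows. We fix $r$, and put
$$\CE=\End_{R[G]}(\Gamma_r),\qquad\CB_{k,r'}=\End_{R[\GL_k(E)]}(\Gamma_{k,r'}).$$
The action of $z\in Z$ is an element of $\CE$, again written $z$. We quote three facts.

\begin{itemize}
\item[(F1)] (\cite[\S5]{DHKM2}, \cite[\S3]{GK}, \cite[Corollary 1.4]{DHKM1}.) The module $\Gamma_r$ is finitely generated and projective. The ring $\CE$ is commutative, noetherian and flat over $R$, and $\CE\otimes\BC$ is reduced and of finite type. The coinvariants $(\Gamma_r)_{U,\psi_U}$ are free of rank one over $\CE$. Points $\theta$ of $\CE$ correspond to generic representations of depth at most $r$, by taking the irreducible quotient of $\Gamma_r\otimes_{\CE,\theta}\BC$. The same holds for $\GL_k(E)$, and for the inverse characters.

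\item[(F2)] (\cite[\S1.5]{GK}.) Put $\CB=\CB_{k,r'}$. There is an element $\gamma_{k,r'}\in S_{\CE\otimes\CB}^{-1}(\CE\otimes\CB)[X^{\pm1}]$ whose value at each point $(\pi,\tau)$ is $\gamma(s,\pi\times\tau)$.

\item[(F3)] (\cite[\S1.4]{GK}.) Form $I(s,\Gamma_{k,r'})$ over $\CB[X^{\pm1}]$. There is $Q\in S_\CB$ such that $QM$ is defined over $\CB[X^{\pm1}]$, and the local coefficient is a unit of $S_\CB^{-1}\CB[X^{\pm1}]$. Both specialize to the complex objects at the points of $\CB$.
\end{itemize}

By (F1), an element of $\CE\otimes\CB$ which vanishes at all points is zero. By (F3), the factor $c(s,\tau)$ of Proposition \ref{FE} is the specialization of an element $c\in\CB((X^{-1}))$.

Write $\gamma_{k,r'}=\sum_j\gamma_{k,r',j}X^j$ in $(\CE\otimes\CB_{k,r'})((X^{-1}))$. The \emph{coefficients of rank $k$} are the elements
$$(1\otimes t)(\gamma_{k,r',j})\in\CE,\qquad r'\ge0,\quad j\in\BZ,\quad t\in\Hom_R(\CB_{k,r'},R).$$
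Let $\Lambda_k$ be the $R$-module they span, and let $\Lambda_0=R\cdot1$.

\begin{thm}\label{span}
We have $\CE=\Lambda_{\lceil N/2\rceil}=\sum_{z\in Z}z\Lambda_n$.
\end{thm}

\subsection{Two lemmas}

\begin{lem}\label{functor}
The ring $\CE$ acts on $\rho_{U,\psi_U}$, functorially in smooth $R[G]$-modules $\rho$ of depth at most $r$. For $\rho=\Gamma_r$ this is the natural action. The same holds for $\GL_k(E)$.
\end{lem}
\begin{proof}
Let $\Gamma_r^-$ and $\CE^-$ be defined using $\psi_U^{-1}$. We have functorial isomorphisms
$$\rho_{U,\psi_U}\cong(\ind_U^G\psi_U^{-1}\otimes\rho)_G=(\Gamma_r^-\otimes\rho)_G,$$
so $\CE^-$ acts. By (F1), the module $(\Gamma_r^-\otimes\Gamma_r)_G$ is free of rank one over each of the commutative rings $\CE$ and $\CE^-$. The two actions commute, so each ring acts through the other. This identifies $\CE^-$ with $\CE$.
\end{proof}

Here is a consequence for $\GL_k(E)$. Let $A$ be an $R$-algebra, and let $\rho$ be a smooth $A[\GL_k(E)]$-module of depth at most $r''$ whose Whittaker coinvariants are free of rank one over $A$. The action on these coinvariants is a homomorphism
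$$\beta_\rho:\CB_{k,r''}\to A.$$
By functoriality and exactness of coinvariants, it carries a point $\theta$ of $A$ to the generic constituent of $\rho\otimes_{A,\theta}\BC$.

\begin{lem}\label{descend2}
For $k\ge0$ and $z\in Z$ we have $z\Lambda_k\subset\Lambda_{k+1}$.
\end{lem}
\begin{proof}
Only finitely many Bernstein components have depth at most $r$. So there is a character $\chi$ of $p$-power order, with $\bar c_\chi/c_\chi=z$, such that \eqref{stab} holds at every point of $\CE$. Let $\rho$ be parabolically induced from $\Gamma_{k,r'}\otimes\chi$; for $k=0$ take $\rho=\chi$ over $R$. It has bounded depth. By heredity \cite[Proposition 1.1]{GK}, its Whittaker coinvariants are free of rank one over $\CB_{k,r'}$. Checking at points, we get
$$(1\otimes\beta_\rho)(\gamma_{k+1,r''})=z\,\gamma(s,\chi,\psi_E)^N\,\gamma_{k,r'}.$$
The factor $\gamma(s,\chi,\psi_E)$ is a power of $X$ times a unit of $R$, because a Gauss sum divides a power of $p$. Now apply $1\otimes t$ for $t\in\Hom_R(\CB_{k,r'},R)$.
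\end{proof}

\subsection{Proof of Theorem \ref{span}}
Put $\Lambda=\Lambda_n$ if $N$ is even, and $\Lambda=\sum_zz\Lambda_n$ if $N$ is odd. By Lemma \ref{descend2}, it suffices to prove that $\Lambda=\CE$. The same lemma shows that $z\Lambda_k\subset\Lambda$ for all $k\le n$ and all $z$, except that for $N=2k$ we know this only when $z=1$.

Choose an $\CE$-linear Whittaker functional $\lambda_G:\Gamma_r\to\CE$ inducing an isomorphism on coinvariants, and $\xi\in\Gamma_r$ with $\lambda_G(\xi)=1$. Put $W(g)=\lambda_G(g\xi)$, so that $W\in\CW(\CE)$. A bar denotes reduction modulo $\Lambda$. We show by induction that $\overline W$ vanishes eventually on $C_k$. Since $W(z)=z\in\Lambda$, the case $k=0$ follows from Proposition \ref{cells}.

Let $k\ge1$, assume the claim for $k-1$, and take $z$ with $z\Lambda_k\subset\Lambda$. Put $W'(g)=W((-1)^kzg)$. Fix $\varphi$, $m$ and $\Phi$ so that Proposition \ref{kernel} applies to $W$, $W'$ and $\overline{W'}$.

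Let $r'$ be arbitrary, and put $\tau=\Gamma_{k,r'}$ and $\CB=\CB_{k,r'}$. Let $\lambda:\tau\to\CB$ induce a $\CB$-linear isomorphism on Whittaker coinvariants. For $v\in\tau$ define $f_v$ as in \S3.

The function $\varphi_m$ has compact support modulo $U$, so $\Psi(\varphi_m,f_v)\in\CB[X^{\pm1}]$. By Lemma \ref{gauge} and the compactness of $P_k\backslash G_k$, the integral $\Psi(W'_m,QMf_v)$ defines an element of $(\CE\otimes\CB)((X^{-1}))$, each coefficient being a finite sum. We claim that
\begin{equation}\label{formal}
\Psi(W'_m,QMf_v)=Q\,c\,\Psi(\varphi_m,f_v)\cdot z\,(1\otimes\beta_{\tau'})(\gamma_{k,r''}),
\end{equation}
where $\tau'$ is the twist of $\tau$ in Proposition \ref{FE} and $r''$ bounds its depth. Indeed, at each point this is the expansion at $X=\infty$ of the complex functional equation, combined with Proposition \ref{kernel}(1) and \eqref{near}.

Let $\widetilde\Lambda$ be the set of $x\in\CE\otimes\CB$ such that $(1\otimes t)(x)\in\Lambda$ for all $t\in\Hom_R(\CB,R)$. It is a $\CB$-submodule containing the image of $\Lambda\otimes\CB$. As $z\Lambda_k\subset\Lambda$, the right side of \eqref{formal} has coefficients in $\widetilde\Lambda$.

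By Proposition \ref{kernel}(2) for $\overline{W'}$, the function $\CF_{W'_m}$ takes values in $\Lambda$ outside $P_kw_kN^0$. So the left side of \eqref{formal} is congruent modulo $\widetilde\Lambda$ to $Q$ times the series \eqref{far} for $W'$. Since $Q$ is invertible in $\CB((X^{-1}))$, that series has coefficients in $\widetilde\Lambda$.

We now use the Gelfand--Graev module as a supply of test functions, in the manner of \cite{HM}. The elements of $\tau$ are $R$-valued functions on $\GL_k(E)$, and evaluation at $1$ is a Whittaker functional. So there is $t_0\in\Hom_R(\CB,R)$ with $t_0(\lambda(v))=v(1)$ for all $v$. Applying $1\otimes t_0$ to \eqref{far} gives, for each $j$,
$$\int_{a\in N^{(k)}\backslash\GL_k(E),\ |\det a|=q^j}\CF_{\overline{W'_m}}(\bm(a)w_k)\,v(d_ka^*)\,da=0\quad\text{in }\CE/\Lambda.$$
As $r'$ and $v$ vary, $a\mapsto v(d_ka^*)$ runs through all of $\ind_{N^{(k)}}^{\GL_k(E)}\psi_U^{-1}$. Taking functions with small support shows that $\CF_{\overline{W'_m}}$ vanishes on $M_kw_k$. Propositions \ref{kernel}(3) and \ref{cells}(2) now complete the induction, exactly as in the proof of Theorem \ref{indep}.

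Thus all values of $W_m$ lie in $\Lambda$ for large $m$. We have $W_m(g)=\lambda_G(g\xi_m)$ for a vector $\xi_m\in\Gamma_r$ with $\lambda_G(\xi_m)=1$. So $\Lambda$ contains the image of
$$(R[G]\xi_m)_{U,\psi_U}\longrightarrow(\Gamma_r)_{U,\psi_U}\cong\CE.$$
By Lemma \ref{functor} this image is an ideal, and it contains $1$. Hence $\Lambda=\CE$. \qed

\medskip
A co-Whittaker $A[G]$-module of depth at most $r$ determines a homomorphism $\theta:\CE\to A$, and its gamma factors against the universal twists are the series $(\theta\otimes1)(\gamma_{k,r'})$; see \cite{GK}. Write $\gamma_k(\theta)$ for the collection of these series over all $r'$.

\begin{cor}
Let $A$ be any commutative $R$-algebra.
\begin{enumerate}
\item If $A$ is a field, the $\gamma_{\lceil N/2\rceil}(\theta)$, for distinct $\theta:\CE\to A$, are linearly independent over $A$.
\item If $\gamma_n(\theta)=\gamma_n(\theta')$, then $\theta=\theta'$.
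\end{enumerate}
\end{cor}
\begin{proof}
(1) A relation with coefficients $b_i$ says that $\sum_ib_i\theta_i$ vanishes on $\Lambda_{\lceil N/2\rceil}=\CE$. Distinct homomorphisms to a field are linearly independent, so all $b_i$ are zero.

(2) By Lemma \ref{descend2}, the image of $Z$ lies in $\Lambda_n$. So Theorem \ref{span} shows that $\Lambda_n$ generates the $R$-algebra $\CE$, and $\theta$ and $\theta'$ agree on $\Lambda_n$.
\end{proof}

\section{Concluding remarks}

\subsection{General linear groups}\label{GLN}
We justify the remark made in the introduction. Let $k<N$, and let $\zeta\in\BC$ have modulus one and infinite order. Consider the $\binom dN$ unramified tempered representations $\Pi$ of $\GL_N(E)$ whose Satake parameters are $N$-element subsets of $\{\zeta,\dots,\zeta^d\}$.

Up to a fixed power of $q^{-s}$, the factors $\gamma(s,\Pi)$ are rational functions with at most simple poles in a fixed set of $d$ points. They therefore span a space of dimension at most $d+1$. The central character of $\Pi$ takes at most $Nd$ values.

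Suppose that the cuspidal support of a generic $\tau$ of $\GL_k(E)$ contains exactly $j$ unramified characters $|\cdot|^{s_i}$. Then $\gamma(s,\Pi\times\tau)$ is $\prod_{i\le j}\gamma(s+s_i,\Pi)$ times a factor which depends on $\Pi$ only through $\omega_\Pi$. This last factor is $1$ if $j=k$. So, as $s$ and $\tau$ vary, the functions $\Pi\mapsto\gamma(s,\Pi\times\tau)$ span a space of dimension at most
$$(d+1)^k+Nd\sum_{j<k}(d+1)^j.$$
For large $d$ this is less than $\binom dN$. Hence the $\gamma_k(\Pi)$ are linearly dependent.

\subsection{The scope of the results}
For $N\ge4$, twists which are not supercuspidal are indispensable in Theorem A. Indeed, when $n\ge2$ the product in \eqref{alt} vanishes for every supercuspidal $\tau$ of every rank.

We have not treated local fields of positive characteristic, because the results quoted in Proposition \ref{FE} are proved in characteristic zero.

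\end{document}
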